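\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hp}{\hat\varphi}
\newcommand{\hU}{\hat U}
\DeclareMathOperator{\Wr}{Wr}

\title[Initial Value Problems in Subquadratic Time]{Polynomial Initial Value Problems in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

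\begin{abstract}
We show that the solution of a system of polynomial differential equations can be evaluated to $p$ bits in $O(p^{2-\delta})$ bit operations, where $\delta>0$ depends only on the dimension and the degree. The algorithm is deterministic, and the coefficients and initial values are arbitrary complex numbers. This improves the bound $p^{2+o(1)}$ of the Taylor series method. We deduce subquadratic algorithms for differentially algebraic functions and for the $n$-body problem.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Consider an initial value problem
\begin{equation}\label{e:ivp}
y'=f(y),\qquad y(0)=y_0,
\end{equation}
where $f:\CC^r\to\CC^r$ is a polynomial map. How many bit operations are needed to find $p$ binary digits of the solution at a given time? The problem has been approached from both computer algebra and computable analysis \cite{BK,MM,BCOSSS,BGP,PG}. By the work of Brent and Kung \cite{BK} and its extension to systems \cite{vdH2,BCOSSS}, the first $p$ Taylor coefficients of the solution can be found in $p^{1+o(1)}$ arithmetic operations. These operations act on $p$-bit numbers, so the total cost is $p^{2+o(1)}$.

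Faster series arithmetic cannot lower this exponent, because the coefficients themselves occupy about $p^2$ bits. Shorter steps do not help either: a step of length $2^{-h}$ needs about $p/h$ coefficients, but there are $2^h$ steps. The question is therefore whether a value of the solution can be found in less time than it takes to write down its Taylor polynomial. We show that it can, for every polynomial system.

\subsection{Computing to high precision}

\subsubsection{The linear case}
Much better bounds are known for \emph{holonomic} functions, the solutions of linear differential equations with polynomial coefficients. When the data are algebraic numbers, the bit-burst algorithm of Chudnovsky--Chudnovsky \cite{CC} and van der Hoeven \cite{vdH1} evaluates them in time $p^{1+o(1)}$. The reason is that the Taylor coefficients satisfy a linear recurrence of fixed order, so that their sum is an entry of a product of small matrices.

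Subquadratic algorithms are also known for some quantities outside this class. Harvey \cite{Ha} found one for Bernoulli numbers. Johansson obtained the bound $p^{3/2+o(1)}$ for Dirichlet $L$-values at algebraic points \cite{Jo1}, and recently for a large class of infinite sums \cite{Jo2}, by reducing to about $p^{1/2}$ holonomic evaluations.

\subsubsection{The general case}
For a nonlinear equation each Taylor coefficient depends on all the earlier ones, and these methods do not apply. To our knowledge, no bound $O(p^{2-\delta})$ was known even for general polynomial vector fields in the plane. Our main result is the following.

\begin{theorem}[see Theorem~\ref{t:main} and Corollary~\ref{c:global}]\label{t:intro}
For all $r$ and $d$ there are $\delta>0$ and a deterministic algorithm with the following property. Suppose that $f$ has degree at most $d$ and that the solution of \eqref{e:ivp} exists on the segment $[0,T]\subset\CC$. Let $\varrho$ be a given bound for the coefficients of $f$ and for the solution on this segment. Then the algorithm computes $y(T)$ with error at most $2^{-p}$ in
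\[
O\big((1+|T|)\,(p+|T|)^{2-\delta}\big)
\]
bit operations. The implied constant depends only on $r$, $d$ and $\varrho$.
\end{theorem}

The inputs $f$, $y_0$, $T$ are read to $O(p+|T|)$ bits, and no genericity or Diophantine condition is imposed on them. The theorem concerns the exponent only. Our $\delta$ is extremely small and tends to $0$ as $r$ grows, and the algorithm is not practical.

\subsubsection{Differentially algebraic functions}
Many equations take the form \eqref{e:ivp} after new variables are introduced, which gives our second result.

\begin{theorem}[see Corollaries~\ref{c:da} and~\ref{c:nbody}]
A solution of an algebraic differential equation can be continued along a fixed nonsingular segment, to $p$ bits, in time $O(p^{2-\delta})$ for some $\delta>0$. The same holds for a collision-free solution of the Newtonian $n$-body problem.
\end{theorem}

\subsection{What is the algorithm?}
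Let $K$ be a small power of $p$. The unknowns are the values of the solution at $N\approx p/K$ equally spaced points of a circle in the complex time plane. They occupy only about $p^2/K$ bits. The differential equation supplies $K$ derivatives at each node, and the trapezoidal rule with derivative corrections of Kress \cite{Kr} and Brune \cite{Bru} is then accurate to about $KN$ bits. Thus every test polynomial $H(t,y)$ yields an equation for the unknowns, which we can try to solve by Newton's method.

The obvious test polynomials are linear in $y$, and evaluating the resulting equations directly still costs $p^2$. We use instead test polynomials of degree about $K$ in $y$, as in Carleman linearization \cite{Ca}, and correspondingly fewer Fourier modes. These equations can be evaluated quickly by the multimodular technique of Kedlaya and Umans \cite{KU} combined with rectangular matrix multiplication \cite{LR}. Most of the work lies in showing that their linearization has a left inverse which is just as cheap, even when the solution lies extremely close to an algebraic variety.

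\section{An example}

We illustrate the method on the Abel equation $\varphi'=c(t+\varphi^3)$, $\varphi(0)=0$, where $c>0$ is so small that $|\varphi|\le1$ for $|t|\le7$. This section is not needed for the proofs. Put $t=1-x$, $\hp(x)=\varphi(1-x)$ and $\omega=e^{2\pi i/N}$ with $N$ even. The unknowns are $Y_b=\hp(\omega^b)$. We know $Y_0=0$ and want $Y_{N/2}=\varphi(2)$.

\textbf{Step 1:} \emph{Trade nodes for derivatives.} The mean of $h=\sum_{j\geq1}h_jx^j$ over the nodes $\omega^b$ is $h_N+h_{2N}+\cdots$. The mean of $h-xh'/N$ is $-h_{2N}-2h_{3N}-\cdots$, which is far smaller. For $h=x^k\hp$ with $0<k<N$, the differential equation turns this into
\[
\frac1N\sum_{b=0}^{N-1}\omega^{bk}\left[\Big(1-\frac kN\Big)Y_b+\frac cN\,\omega^b\big(1-\omega^b+Y_b^3\big)\right]=O(5^{k-2N}).
\]
With $K$ derivatives we get equations that hold to about $KN$ bits. However, they involve the powers $Y_b^j$ for all $b<N$ and $j\le 2K+1$. These are again about $p$ numbers of $p$ bits.

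\textbf{Step 2:} \emph{Change the test polynomials.} Let $n\approx K^2$ divide $N$. Take $h=x^kH(x,\hp)$, where $H$ runs over the monomials of degree $O(K)$ and $k$ only over the multiples of $n$. There are still about $N$ equations. They are all linear combinations of the sums
\[
\sum_b\omega^{bk}\,\omega^{bi}\,Y_b^j,\qquad n\mid k,\quad i,j=O(K),
\]
and there are only $O(N)$ such sums. We will compute them without forming the individual terms.

\textbf{Step 3:} \emph{Recover the missing Fourier modes.} For simplicity let $n=2$. Let $\hU(x)$ be the solution of the variational equation with $\hU(1)=1$, and set
\[
\Theta(\xi;y)=\big(y-\hp(-\xi)\big)^2\big(y-\hp(\xi)\big)/\hU(\xi),\qquad \Delta(x)=\hp(x)-\hp(-x).
\]
For any $k$, the function $x^k\Theta(x;y)+(-x)^k\Theta(-x;y)$ is a polynomial in $y$ whose coefficients involve only even powers of $x$. Its $y$-derivative along the solution is $x^k\Delta^2/\hU$. So, to first order, the even modes determine all modes up to the factor $\Delta^2$.

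\begin{remark}
For general $n$, the factor $\Delta$ is an interpolation determinant at $n$ points of the solution curve. It can vanish identically if the curve satisfies an algebraic relation, and it can be uselessly small if the curve nearly does so. In Section~\ref{s:curve} we detect such near relations. Each one reduces the number of usable test polynomials, but it reduces the number of sums in Step~2 by almost the same factor.
\end{remark}

\section{Fast arithmetic}\label{s:arith}

This section collects three algorithmic tools which do not involve differential equations.

\subsection{Notation}
We count bit operations on a random access machine with logarithmic cost. The symbol $\tO$ suppresses fixed powers of $\log p$. We write $|\cdot|$ for the maximum norm of a vector and for the induced operator norm. For a polynomial $H$, we write $\|H\|$ for the sum of the absolute values of its coefficients. To compute to \emph{precision $\ell$} means with absolute error at most $2^{-\ell}$. A subroutine working to precision $\ell$ reads only the leading bits of its inputs that it needs. We always have $\log p\le\ell=O(p)$.

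We use the following standard facts for inputs of modulus $2^{O(\ell)}$ \cite{BZ,GG,Sch}. A product, a quotient by a number of modulus at least $2^{-O(\ell)}$, or a root of unity costs $\tO(\ell)$. A discrete Fourier transform (DFT) of any length $n$ costs $\tO(n\ell)$. So does a product of polynomials of degree $n$, and, if $n=O(\ell)$, a bounded affine change of variable in such a polynomial. Reduction of an $\ell$-bit integer modulo pairwise coprime moduli of total length $\ell$ costs $\tO(\ell)$, as does Chinese remaindering.

\subsection{Power sums}
The first lemma is a numerical form of the transposed multipoint evaluation of Kedlaya and Umans \cite{KU}. We include the proof, which follows their method.

\begin{lemma}\label{l:sums}
Fix $v\ge0$ and $\varepsilon>0$. Let $n,L_1,\dots,L_v\le p$ and $L=L_1\cdots L_v$. Given $z_b\in\CC^v$ with $|z_b|\le1$ and $\gamma_b\in\CC$ with $|\gamma_b|\le2^\ell$, the $L$ sums
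\[
\sum_{b=1}^n\gamma_bz_b^\beta,\qquad 0\le\beta_i<L_i,
\]
can be computed to precision $\ell$ at cost $O((n+L)\,\ell\,p^\varepsilon)$.
\end{lemma}

\begin{proof}
Let $u=\lceil p^{\varepsilon/(v+4)}\rceil$. Write the exponents in base $u$, and regard the powers $z_{b,i}^{u^j}$ with $u^j<L_i$ as new coordinates. We then have $m=O(1)$ coordinates, all exponents are less than $u$, and $u^m\le u^vL$. After rounding and rescaling, the data are Gaussian integers of $O(\ell)$ bits. It suffices to compute the sums exactly. They have $O(u\ell)$ bits, so they are determined by their images under the homomorphisms $\ZZ[i]\to\FF_\pi$ for the primes $\pi\equiv1\bmod4$ up to $O(u\ell)$.

For each homomorphism, lift the images of the data to integers in $[0,\pi)$. The sums formed from the lifted data have $O(u\log p)$ bits. They are therefore determined by their residues modulo the primes $\pi'$ up to $O(u\log p)$. For each $\pi'$, add together the weights of points with the same residue in $\FF_{\pi'}^m$. This gives an array $\Gamma$ with $\tO(u^m)$ entries. The sums $\sum_z\Gamma(z)z^\beta$ can be formed one coordinate at a time, at cost $\tO(u^{m+1})$.

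The total cost, including reductions and Chinese remaindering, is
\[
\tO\big(u\ell\cdot u\cdot(n+u^{m+1})\big)=\tO\big(u^{v+3}(n+L)\ell\big).\qedhere
\]
\end{proof}

\subsection{Repeated matrix products}
We need the following theorem of Lotti and Romani \cite{LR}. \emph{For every $\varepsilon>0$ there is an integer $\kappa_0\geq1$ such that the product of an $S\times S$ matrix and an $S\times S^{\kappa_0}$ matrix has tensor rank $O(S^{\kappa_0+1+\varepsilon})$ over $\QQ$.} As usual, one fixes a bilinear algorithm of one sufficiently large size, clears its denominators, and applies it recursively. After adjusting $\varepsilon$, it follows that an $S\times S$ matrix can be applied to $M$ vectors at cost
\begin{equation}\label{e:LR}
\tO\big((M+S^{\kappa_0})S^{1+\varepsilon}\big)
\end{equation}
when $S\le p$ and all entries are integers of $O(\log p)$ bits.

\begin{lemma}\label{l:batch}
For every $c\ge1$ there is $\kappa$ with the following property. Let $K\le\ell$, $S\le K^c$ and $K^\kappa\le M\le p$. Let $A(k)$ be a matrix with at most $S$ rows and columns, whose entries are polynomials in $k$ of degree at most $K$ with coefficients bounded by $2^\ell$. Given integers $k_1,\dots,k_M\in[0,p]$ and vectors $\mu_i$ with $|\mu_i|\le2^\ell$, all the products $A(k_i)\mu_i$ can be computed to precision $\ell$ at cost $\tO(MSK^{1/10}\ell)$.
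\end{lemma}

\begin{proof}
Take $\varepsilon=1/(10c)$ in \eqref{e:LR}, and put $\kappa=c\kappa_0+2$. After rounding, rescaling, and separating real and imaginary parts, the data and the results are integers of $O(\ell+K\log p)$ bits. We compute the results modulo $\tO(\ell/K)$ pairwise coprime moduli of $O(K\log p)$ bits each, obtained by multiplying consecutive primes.

For one modulus, reduce the coefficients of $A$ and the $\mu_i$, and lift them back to $\ZZ$. The products formed from the lifted data have $O(K\log p)$ bits. It is thus enough to compute them modulo each prime $\pi$ up to $O(K\log p)$. Modulo $\pi$, the matrix $A(k_i)$ depends only on $k_i\bmod\pi$. We form these $\pi$ matrices and use \eqref{e:LR} for each residue class. The cost for one $\pi$ is
\[
\tO\big(\pi KS^2+(M+\pi S^{\kappa_0})S^{1+\varepsilon}\big)=\tO(MSK^{1/10}).
\]
There are $\tO(\ell)$ pairs consisting of a modulus and a prime. The reductions and reconstructions cost $\tO((KS^2+MS)\ell)=\tO(MS\ell)$.
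\end{proof}

\subsection{Newton's method}
The next lemma solves a large system without forming its Jacobian matrix. The linear solver in the proof is the numerical counterpart of divide-and-conquer $p$-adic lifting; compare \cite{Di,BL}.

\begin{lemma}\label{l:newton}
Let $F:\CC^M\to\CC^M$ be a polynomial map, let $|Y^*|\le1$, and let $100+\log p\le u\le p$. Suppose that
\begin{enumerate}
\item $|F(Y)|\le2^u$ whenever $|Y-Y^*|\le1/2$;
\item $|F(Y^*)|\le2^{-2p}$ and $|F'(Y^*)-I|\le2^{-u}$;
\item for $|Y-Y^*|\le1/2$ and $u\le\ell=O(p)$, the value $F(Y)$ can be computed to precision $\ell$ at cost $\tO(S\ell)$, where $S\ge M$.
\end{enumerate}
Then, given $Y^*$ to precision $10u$, one can compute it to precision $p$ at cost $\tO(Sp)$.
\end{lemma}

\begin{proof}
By Cauchy's estimate, $F''$ has norm at most $2^{u+6}$ for $|Y-Y^*|\le1/4$. Let $|Y-Y^*|\le2^{-10u}$ and $J=F'(Y)$. Then $|J-I|\le2^{1-u}$. For $|e|\le4$ and $\ell\ge u$, a difference quotient of $F$ with step $2^{-\ell-2u}$ gives $Je$ to precision $\ell$ at cost $\tO(S\ell)$.

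Given $v$ with $|v|\le1$, we find $e$ with $|Je-v|\le2^{-\ell}$ as follows. If $\ell\le u-2$, return $v$ rounded to precision $u$. Otherwise put $\ell'=\lceil\ell/2\rceil+2$ and find recursively $e_1$ with $|Je_1-v|\le2^{-\ell'}$. Compute $\rho\approx v-Je_1$ to precision $\ell+2$. Then $|2^{\ell'-1}\rho|\le1$, and we find recursively $e_2$ with $|Je_2-2^{\ell'-1}\rho|\le2^{-\ell'}$. The vector $e=e_1+2^{1-\ell'}e_2$ has the required property. Each of the $O(\log\ell)$ levels of the recursion costs $\tO(S\ell)$ in total.

Now suppose that $|Y-Y^*|\le2^{-\ell}$ with $10u\le\ell\le p$. Taylor's formula and (2) give
\[
|Y-J^{-1}F(Y)-Y^*|\le2^{u+8-2\ell}.
\]
Hence we obtain $Y^*$ to precision $3\ell/2$ at cost $\tO(S\ell)$. We repeat this $O(\log p)$ times.
\end{proof}

\section{The geometry of the solution curve}\label{s:curve}

Here we choose coordinates and a circle adapted to the solution. All computations in this section use much less than $p$ bits of precision, so Taylor series are affordable.

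\subsection{Setup}
Fix $r,d\ge1$. We consider the \emph{normalized problem}
\begin{equation}\label{e:norm}
\varphi'=f(\varphi),\qquad\varphi(0)=0,\qquad\deg f_i\le d,\qquad\|f_i\|\le\frac1{64d},
\end{equation}
where the coefficients of $f$ are complex dyadic numbers of $O(p)$ bits. Let $U$ be the matrix solution of $U'=f'(\varphi)U$, $U(0)=I$.

\begin{lemma}\label{l:taylor}
The functions $\varphi$ and $U^{\pm1}$ are holomorphic for $|t|<16$, where they satisfy $|\varphi|\le1/4$ and $|U^{\pm1}|\le2$. For $m=O(p)$, the first $m$ Taylor coefficients of $\varphi(16t)$ and $U(16t)^{\pm1}$ can be computed to precision $\ell$ at cost $\tO(m\ell)$. The solution with any initial value of norm at most $1/2$ is bounded by $1$ on the same disc, and can be expanded at the same cost.
\end{lemma}

\begin{proof}
Use the Banach algebra of power series with norm $\sum|h_j|16^j$. For $|y_0|\le1/2$, the map $y\mapsto y_0+\int_0^tf(y)$ preserves the unit ball and is a $1/4$-contraction there, and the integral has norm at most $1/4$. The integral equations for $U^{\pm1}$ are also $1/4$-contractions. This gives the bounds.

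Each Taylor coefficient is determined by the earlier ones through a bounded number of series products. We compute these products by on-line multiplication \cite{FS,vdH2}, which for $m$ coefficients of $O(\ell)$ bits costs $\tO(m\ell)$, and round each new coefficient to a precision $\ell'=O(\ell)$. Modulo $t^m$, the result solves the integral equation up to an error of norm $O(m2^{-\ell'})$. By the contraction property, it is within $O(m2^{-\ell'})$ of the truncated solution.
\end{proof}

\begin{notation}\label{n:param}
Let $C$ be a large integer depending on $r$ and $d$. Put
\[
\eta=\frac1{4C\,(20(r+1)C)^{r+1}},\qquad K_{r+1}=\lceil p^\eta\rceil,\qquad K_{j-1}=K_j^{20(r+1)C}
\]
for $1\le j\le r+1$, and let $q_j=\lceil p/K_j^C\rceil$ for $0\le j\le r+1$. We assume that $p$ is large in terms of $C$. In particular
\[
\log p\le K_j,\qquad K_j^{2C}\le p,\qquad q_j\ge K_j^C .
\]
In an expression $K_j^{O(1)}$, \emph{the exponent depends only on $r$ and $d$, and never on $C$}. Only finitely many such exponents occur, and $C$ is chosen large compared with all of them.
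\end{notation}

\begin{remark}\label{r:aux}
By Lemma~\ref{l:taylor}, at cost $\tO(\ell^2)$ we can approximate $\varphi$ and $U^{\pm1}$ within $2^{-\ell}$ on $|t|\le15$ by polynomials of degree $O(\ell)$ with $O(\ell)$-bit coefficients. The auxiliary functions below are built from these by differentiation, affine changes of variable, products and determinants, all of order and size $K_j^{O(1)}$. We form the products and determinants exactly from the polynomial approximations, the latter without divisions \cite{Be}. Degrees and bit lengths grow by a factor $K_j^{O(1)}$, and errors by a factor $2^{K_j^{O(1)}}$. Therefore these functions can be approximated to any precision $q_jK_j^{O(1)}$ at cost
\[
\tO\big(q_j^2K_j^{O(1)}\big)=\tO(p^2/K_j).
\]
\end{remark}

\subsection{Approximate Noether normalization}
Let $w_0,\dots,w_{r+1}$ be a basis of the space spanned by $1,t,y_1,\dots,y_r$. We write $w(t)$ for its value at $(t,\varphi(t))$. Every polynomial in $(t,y)$ of degree at most $E$ is represented by a unique homogeneous form of degree $E$ in the $w_j$.

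\begin{proposition}\label{p:noether}
At cost $\tO(p^{2-\eta})$ one can compute an integer $s\in[0,r+1]$, a basis $w$, and forms $Q_j$ for $s<j\le r+1$, with the following properties.
\begin{enumerate}
\item The change of basis and its inverse have norm at most $K_s$.
\item The form $Q_j$ has degree $K_j$, involves only $w_0,\dots,w_j$, and contains $w_j^{K_j}$ with coefficient $1$. Moreover
\[
\|Q_j\|\le2^{K_j^2},\qquad|Q_j(w(t))|\le2^{-q_j/2}\quad\text{for }|t|\le3 .
\]
\item If $s>0$, let $G_1,\dots,G_n$ be the monomials of degree $K_s$ in $w_0,\dots,w_s$. If $s=0$, let $n=1$ and $G_1=1$. Then the functions $g_\alpha(t)=G_\alpha(w(t))$ satisfy
\[
\max_{|t|\le4}\Big|\sum_\alpha c_\alpha g_\alpha(t)\Big|\ge2^{-2q_s}|c|\qquad\text{for all }c\in\CC^n .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $w=(1,t,y)$ and $j=r+1$. If $j=0$, stop with $s=0$; then (3) is trivial.

Otherwise write $q=q_j$, and consider the monomials of degree $K_j$ in $w_0(t),\dots,w_j(t)$. Approximate them by polynomials within $2^{-10q}$ on $|t|\le4$. Let $\Gamma$ be the Gram matrix of these polynomials for the normalized measure on $|t|=4$, and invert $\Gamma'=\Gamma+2^{-4q}I$ exactly. By Remark~\ref{r:aux} this costs $\tO(p^2/K_j)$.

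Suppose that every column of the inverse has Euclidean norm at most $2^{3q}$. Then the least eigenvalue of $\Gamma'$ is at least $2^{-3q}K_j^{-O(1)}$. This implies (3), and we stop with $s=j$.

Otherwise some column $c$ has $|c|_2>2^{3q}$, and $c^*\Gamma'c\le|c|_2\le2^{-3q}|c|_2^2$. By Cauchy's formula, the form $Q$ with coefficient vector $c$ satisfies $|Q(w(t))|\le2^{-q}\|Q\|$ for $|t|\le3$. Lagrange interpolation in each variable shows that
\[
|Q(\gamma_0,\dots,\gamma_{j-1},1)|\ge2^{-O(K_j)}\|Q\|
\]
for some $\gamma\in\{0,\dots,K_j\}^j$. We find the $\gamma$ maximizing the left side by trying all of them. Replace $w_i$ by $w_i-\gamma_iw_j$ for $i<j$. In the new basis the coefficient of $w_j^{K_j}$ in $Q$ is $Q(\gamma,1)$. Divide by it to obtain $Q_j$, and continue with $j-1$.

Later changes of basis involve only $w_0,\dots,w_{j-1}$, so they preserve the shape of $Q_j$. Each change multiplies $\|Q_j\|$ by at most $2^{O(K_j\log p)}$, which gives (2). Finally, the total change of basis and its inverse have norm at most $\prod_{j>s}(1+K_j)\le K_s$.
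\end{proof}

\begin{notation}
From now on $K=K_s$ and $q=q_s$, so that $n=\binom{K+s}{s}$. We call a quantity \emph{moderate} if its absolute value is at most $2^{qK^{O(1)}}$.
\end{notation}

\subsection{A lower bound for the Wronskian}
We use the following consequence of Hadamard's three circles theorem, with radii $\rho$, $8$, $11$. Let $h$ be holomorphic on $|t|\le15$, with $|h|\le2^A$ there and $\max_{|t|\le4}|h|\ge2^{-A}$. Then
\begin{equation}\label{e:three}
\max_{|t-t_0|\le\rho}|h|\ge2^{-O(A\log(1/\rho))}\qquad\text{for }|t_0|\le4,\ 0<\rho\le1/2,
\end{equation}
with an absolute implied constant.

Let $\Omega_j=\Wr(g_1,\dots,g_j)$ and $\Omega_0=1$. The functions $g_\alpha$ and $\Omega_j$ are bounded by $2^{K^{O(1)}}\le 2^q$ on $|t|\le15$.

\begin{lemma}\label{l:wronski}
At cost $\tO(p^2/K)$ one can compute a complex dyadic number $a$ such that $|a-1|\le2^{1-K}$ and $1/\Omega_n(a)$ is moderate.
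\end{lemma}

\begin{proof}
We claim that there is an absolute constant $c_0$ such that, for each $J\le n$, some point of the disc $|t|\le4$ satisfies
\begin{equation}\label{e:ind}
|\Omega_j(t)|\ge2^{-c_0jq\log p}\qquad\text{for all }j\le J .
\end{equation}
This is trivial for $J=0$. Assume it for $J-1$, and let $\Psi=\Omega_1\cdots\Omega_{J-1}$. Since $C$ is large, $|\Psi|\le2^p$ on $|t|\le15$ and $\max_{|t|\le4}|\Psi|\ge2^{-p}$. By Jensen's formula, $\Psi$ has $O(p)$ zeros in $|t|\le5$. Hence the disc $|t|\le4$ contains a disc of radius $1/p$ at distance at least $1/p$ from these zeros. Dividing by the Blaschke product for $|t|<5$ and applying Harnack's inequality, we get $|\Psi|\ge2^{-O(p\log p)}$ on this small disc. So for $j<J$ the harmonic function $\log|\Omega_j|$ is $O(p\log p)$ there. On the closed concentric disc $\mathbb D$ of radius $p^{-3}$, each such $|\Omega_j|$ therefore varies by a factor of at most $2$.

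Put $v_j=\Omega_j/\Omega_{j-1}$ and $\cD_ih=\Wr(g_1,\dots,g_i,h)/\Omega_i$. For $1\le i<J$ we have on $\mathbb D$ the classical factorization \cite{Po}
\[
\cD_ih=v_i\,(\cD_{i-1}h/v_i)' .
\]
Indeed, both sides are monic operators of order $i$ which annihilate $g_1,\dots,g_i$.

Fix $j\le J$. Since $\Omega_{j-1}\ne0$ on $\mathbb D$, there is a function $h=g_j+\sum_{\alpha<j}c_\alpha g_\alpha$ vanishing to order at least $j-1$ at the center of $\mathbb D$. For $1\le i<j$ the function $\cD_{i-1}h$ vanishes at the center, so integration gives
\[
\max_{\mathbb D}|\cD_{i-1}h|\le4p^{-3}\max_{\mathbb D}|\cD_ih| .
\]
As $\cD_{j-1}h=v_j$, we conclude that $\max_{\mathbb D}|v_j|\ge\max_{\mathbb D}|h|$. The coefficient vector $c$ of $h$ has $|c|\ge1$. Proposition~\ref{p:noether}(3) and \eqref{e:three}, applied to $h/|c|$, give
\[
\max_{\mathbb D}|v_j|\ge4\cdot2^{-c_0q\log p}
\]
for a suitable absolute constant $c_0$, independent of $J$. For $j<J$, the modulus $|v_j|$ varies on $\mathbb D$ by a factor of at most $4$. Thus \eqref{e:ind} holds at a point of $\mathbb D$ where $|v_J|$ is largest. This proves the claim.

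By the claim and \eqref{e:three}, the reciprocal of $\max_{|x|=1}|\Omega_n(1+2^{-K}x)|$ is moderate. By Remark~\ref{r:aux}, we can approximate this function to a sufficient precision by a polynomial in $x$ of degree less than some $M=qK^{O(1)}$. Evaluate it at the $M$-th roots of unity by a DFT. By Parseval's identity, the largest value is at least $M^{-1/2}$ times the maximum on the circle. Rounding the corresponding point $1+2^{-K}x$ to $qK^{O(1)}$ bits gives $a$.
\end{proof}

\subsection{Points in general position}
We introduce the coordinate $x$ by
\[
t=a(1-x),
\]
and write $\hp$, $\hU$, $\hat g_\alpha$ for $\varphi$, $U$, $g_\alpha$ as functions of $x$. They are holomorphic on $|x|\le5$. We regard the $w_j$ and $G_\alpha$ as polynomials in $(x,y)$. Let $N$ be the least multiple of $2n$ with $KN\ge4p$, and put
\[
\omega=e^{2\pi i/N},\qquad\zeta=e^{2\pi i/n},\qquad\Delta(x)=\det\big(\hat g_\alpha(\zeta^bx)\big)_{0\le b<n,\ 1\le\alpha\le n}.
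\]

\begin{proposition}\label{p:position}
At cost $\tO(p^2/K)$ one can compute a set $Z$ of at most $qK^{O(1)}$ of the $2N$-th roots of unity, such that $1/\Delta^2$ is moderate at all the other $2N$-th roots of unity.
\end{proposition}

\begin{proof}
The coefficient of $x^{n(n-1)/2}$ in $\Delta$ is
\[
\frac{(-a)^{n(n-1)/2}\,\Omega_n(a)}{0!\,1!\cdots(n-1)!}\prod_{b<b'}(\zeta^{b'}-\zeta^b),
\]
and the last product has modulus $n^{n/2}$. By Lemma~\ref{l:wronski} there is therefore an integer $A=qK^{O(1)}$ such that $|\Delta^2|\le2^A$ on $|x|\le5$ and $\max_{|x|=1}|\Delta^2|\ge2^{-A}$.

Put $u=2A+2$ and $\epsilon=2^{-A-2}/(uN^u)$. Then $1/\epsilon$ is moderate. Suppose that $|\Delta^2|\le\epsilon$ at $u$ of the $2N$-th roots of unity. These points are at least $2/N$ apart, so the polynomial interpolating $\Delta^2$ at them is bounded by $uN^u\epsilon=2^{-A-2}$ on the unit circle. Hermite's integral formula over $|x|=5$ bounds the interpolation error on the unit circle by $\frac54\,2^A(2/4)^u<2^{-A-1}$. This contradicts the lower bound for $\max|\Delta^2|$.

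So fewer than $u$ of the roots satisfy $|\Delta^2|\le\epsilon$. Using Remark~\ref{r:aux} and a DFT, we compute $\Delta^2$ at all the roots with error at most $\epsilon/4$. We let $Z$ consist of those roots where the computed modulus is at most $\epsilon/2$.
\end{proof}

\section{The algorithm}\label{s:alg}

\subsection{The subquadratic bound}
We can now state the main theorem in normalized form.

\begin{theorem}\label{t:main}
Let $\delta=\eta/2$, with $\eta$ as in Notation~\ref{n:param}. For every normalized problem \eqref{e:norm}, the value $\varphi(2)$ can be computed to precision $p$ at cost $O(p^{2-\delta})$. The algorithm and the implied constant depend only on $r$ and $d$.
\end{theorem}

\begin{corollary}\label{c:global}
Theorem~\ref{t:intro} holds with this value of $\delta$.
\end{corollary}

\begin{proof}
Divide $[0,T]$ into $u=\lceil c(1+|T|)\rceil$ equal steps, where $c$ depends on $r$, $d$, $\varrho$. Let $\tilde y$ be the current approximation, with $|\tilde y|\le\varrho+1$. For $c$ large, the vector field $z\mapsto\frac T{2u}f(\tilde y+z)$ satisfies \eqref{e:norm} after rounding, and its solution at time $2$ is the next increment. By the contraction property in the proof of Lemma~\ref{l:taylor}, this increment is a Lipschitz function of the coefficients of the vector field. Each step therefore multiplies the accumulated error by a bounded factor. A working precision $p+O(u)$ gives the required accuracy, and also keeps $|\tilde y|\le\varrho+1$ throughout.
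\end{proof}

The rest of this section proves Theorem~\ref{t:main}. We will apply Lemma~\ref{l:newton} to the vector of node values
\[
Y^*=\big(\hp(\omega^b)\big)_{0\le b<N}\in(\CC^r)^N .
\]

\begin{notation}\label{n:W}
Put $W=2qK^{c_1}$. The moderate bounds which occur below do not depend on the integer $c_1=c_1(r,d)$, and we choose $c_1$ so that all of them are at most $2^{W/2}$. The constant $C$ is chosen after $c_1$. Since $N/W\ge K^{C-O(1)}$, we may assume that $N/W$ exceeds any power $K^{O(1)}$ that we meet.
\end{notation}

\subsection{The residuals}
Let $\theta=x\,d/dx$, and define
\[
D=x\frac\partial{\partial x}-ax\sum_{i=1}^rf_i(y)\frac\partial{\partial y_i},\qquad P(k)=\prod_{i=1}^K\Big(1-\frac k{iN}\Big).
\]
Along any solution of the differential equation, $D$ acts on polynomials in $(x,y)$ as $\theta$ does on functions of $x$. Also $P(D)(x^kH)=x^kP(D+k)H$, and $D$ raises degrees by at most $d$. The \emph{residual} of a polynomial $H(x,y)$ at $Y\in(\CC^r)^N$ is
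\[
R_H(Y)=\frac1N\sum_{b=0}^{N-1}\big(P(D)H\big)(\omega^b,Y_b).
\]
For $e\in(\CC^r)^N$ put $c_b=\hU(\omega^b)^{-1}e_b$. For a holomorphic matrix $g(x)$ with $r$ columns, put
\[
\Lambda_e(g)=\frac1N\sum_{b=0}^{N-1}\big(P(\theta)g\big)(\omega^b)\,c_b .
\]

\begin{lemma}\label{l:resid}
If $\deg H\le K^{O(1)}$, $\|H\|\le2^{K^{O(1)}}$ and $1\le k\le2N$, then $|R_{x^kH}(Y^*)|\le2^{-3p}$. Moreover, for every polynomial $H$,
\begin{equation}\label{e:lin}
R_H'(Y^*)\,e=\Lambda_e\big(\partial_yH(x,\hp(x))\,\hU(x)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $x^kH(x,\hp(x))=\sum_{j\ge1}h_jx^j$. Then $|h_j|\le2^{K^{O(1)}}5^{2N-j}$, and
\[
R_{x^kH}(Y^*)=\sum_{i\ge1}P(iN)\,h_{iN}.
\]
Here $P(iN)=0$ for $i\le K$, and $|P(iN)|=\binom{i-1}K\le2^i$ for $i>K$. The bound follows because $KN\ge4p$.

Let $\hp(x;c)$ be the solution with value $c$ at $x=1$. Then
\[
(P(D)H)(x,\hp(x;c))=P(\theta)\big[H(x,\hp(x;c))\big].
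\]
Differentiate at $c=0$ in the direction $c_b$, set $x=\omega^b$, and average over $b$. This gives \eqref{e:lin}.
\end{proof}

Let $\cH$ be the set of distinct polynomials of the form $G_\alpha G_{\alpha'}$ or $G_\alpha G_{\alpha'}y_i$. Since the $G_\alpha$ are monomials, $\cH$ has only $O(n)$ elements. We simplify the residuals of these polynomials by means of the near relations $Q_j$. Put $E=(d+2)K+1$ and $\nu_j=10K_j^C$, and let
\[
\cB=\Big\{\beta\in\ZZ_{\ge0}^{r+2}:\ \sum_j\beta_j=E,\quad\beta_j<K_j\nu_j\text{ for }j>s\Big\}.
\]
Notation~\ref{n:param} and Proposition~\ref{p:noether} give, for $j>s$ and $|t|\le3$,
\begin{equation}\label{e:small}
\prod_{i>s}K_i\nu_i\le K^{1/10},\qquad\|Q_j^{\nu_j}\|\le2^K,\qquad|Q_j(w(t))|^{\nu_j-1}\le2^{-4p}.
\end{equation}
In particular $\#\cB=O(nK^{1/10})$.

For $H\in\cH$ and an indeterminate $k$, write $P(D+k)H$ as a form of degree $E$ in $w$. Divide it with remainder by $Q_j^{\nu_j}$, with respect to $w_j$, successively for $j=r+1,\dots,s+1$. This yields
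\begin{equation}\label{e:div}
P(D+k)H=\sum_{\beta\in\cB}A_{H,\beta}(k)\,w^\beta+\sum_{j>s}\Psi_{H,j}(k,w)\,Q_j^{\nu_j}.
\end{equation}
Each division has at most $E$ stages, and each stage multiplies norms by at most $2^{K+1}$. Hence $A_{H,\beta}$ and $\Psi_{H,j}$ have norm at most $2^{K^{O(1)}}$. They have degree at most $K$ in $k$. We compute the $A_{H,\beta}$ once, to precision $O(p)$, at cost $\tO(pK^{O(1)})$.

Let $\cS$ be the polynomial map on $(\CC^r)^N$ whose components are the first node value $Y_0$ together with
\begin{align*}
\tau_k(Y)&=R_{x^ky}(Y)\in\CC^r, && k\in[1,2W]\cup[N-W,N+W],\\
\sigma_{k,H}(Y)&=\sum_{\beta\in\cB}A_{H,\beta}(k)\,\mu_{k,\beta}(Y), && 0<k<N,\ n\mid k,\ H\in\cH,
\end{align*}
where
\[
\mu_{k,\beta}(Y)=\frac1N\sum_{b=0}^{N-1}\omega^{bk}\,w(\omega^b,Y_b)^\beta .
\]
All nodes lie in $|t|\le3$. So \eqref{e:small} and \eqref{e:div} show that
\begin{equation}\label{e:close}
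\big|(\sigma_{k,H}-R_{x^kH})(Y^*)\big|\le2^{-3p},\qquad\big|(\sigma_{k,H}-R_{x^kH})'(Y^*)\big|\le2^{-3p}.
\end{equation}
Using Lemma~\ref{l:resid}, the equality $Y_0^*=0$, and the bounds on the coefficients, we obtain
\begin{equation}\label{e:Sbounds}
|\cS(Y^*)|\le2^{1-3p},\qquad|\cS(Y)|\le2^{K^{O(1)}}\quad\text{for }|Y|\le1 .
\end{equation}

\subsection{Evaluating the residuals}

\begin{lemma}\label{l:eval}
For $|Y|\le1$ and $\ell\ge W/2$, the value $\cS(Y)$ can be computed to precision $\ell$ at cost $\tO(NK^{1/5}\ell)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:sums} with $\varepsilon=\eta/10$, so that $p^\varepsilon\le K^{1/10}$.

When $n\mid k$, the factor $\omega^{bk}$ depends only on $b$ modulo $N/n$. Each of these $N/n$ residue classes contains $n$ nodes. We first compute, for each class and each $\beta\in\cB$, the sum of $w(\omega^b,Y_b)^\beta$ over the class.

Round the values of $w$ to precision $O(\ell)$. At each node, choose $i\le s$ for which $|w_i|$ is largest. Fix the exponents $\beta_j$ with $j>s$, and put $E'=E-\sum_{j>s}\beta_j>0$. If $w_i=0$ the node contributes nothing. Otherwise
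\[
w^\beta=\Big(w_i^{E'}\prod_{j>s}w_j^{\beta_j}\Big)\prod_{j\le s,\ j\ne i}(w_j/w_i)^{\beta_j}.
\]
Apply Lemma~\ref{l:sums} to the nodes of the class with a given $i$, using the first factor as weight, with $L=(E+1)^s=O(n)$. By \eqref{e:small} there are at most $K^{1/10}$ choices of the fixed exponents. One class thus costs $O(nK^{1/5}\ell)$, and all classes together cost $O(NK^{1/5}\ell)$.

A DFT of length $N/n$ for each $\beta$ now gives all the $\mu_{k,\beta}$, at cost $\tO(NK^{1/10}\ell)$. Lemma~\ref{l:batch}, with $S=O(nK^{1/10})$ and $M=N/n-1$, gives all the $\sigma_{k,H}$ at cost $\tO(NK^{1/5}\ell)$.

Finally, each coordinate of each $\tau_k$ is an explicit linear combination of $K^{O(1)}$ of the sums
\[
\sum_b\omega^{bk'}Y_b^\beta,\qquad-W\le k'\le2W+K,\quad0\le\beta_i\le E .
\]
There are $WK^{O(1)}\le N$ such sums. One application of Lemma~\ref{l:sums} to all $N$ nodes, with weights $\omega^{-bW}$, computes them at cost $O(NK^{1/10}\ell)$. Forming the linear combinations costs $\tO(WK^{O(1)}\ell)=\tO(N\ell)$.
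\end{proof}

\subsection{A left inverse}

\begin{proposition}\label{p:inverse}
There is a linear map $B$ of moderate norm such that
\[
|B\,\cS'(Y^*)-I|\le2^{-W/2}.
\]
After a precomputation of cost $\tO(p^2/K)$, for any $\ell\ge W/2$ it can be applied to a vector of norm at most $2^\ell$, to precision $\ell$, at cost $\tO(NK^{1/10}\ell)$.
\end{proposition}

\begin{proof}
Let $|e|\le1$, and write $e_0$, $\dot\tau_k$, $\dot\sigma_{k,H}$ for the components of $\cS'(Y^*)e$. We must recover $e$ from them. The intermediate unknowns are
\begin{equation}\label{e:lambda}
\lambda_k=\Lambda_e(x^kI)=\frac{P(k)}N\sum_b\omega^{bk}c_b\in\CC^r .
\end{equation}
We first derive two exact identities.

Write $\hU^{-1}=\sum V_mx^m$. By \eqref{e:lin} we have $R'_{x^ky}(Y^*)e=\Lambda_e(x^k\hU)$, and therefore
\begin{equation}\label{e:id1}
\lambda_k=\sum_{m\ge0}V_m\,R'_{x^{k+m}y}(Y^*)e .
\end{equation}

Next, let $L(\xi;x,y)$ be the determinant defining $\Delta(\xi)$, with the row $b=0$ replaced by $(G_\alpha(x,y))_\alpha$. Define
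\[
\Theta(\xi;x,y)=L(\xi;x,y)^2\,\hU(\xi)^{-1}\big(y-\hp(\xi)\big)=\sum_{H\in\cH}\sum_{m\ge0}\Theta_{H,m}\,\xi^mH(x,y),
\]
where the vectors $\Theta_{H,m}\in\CC^r$ are obtained by expanding $L$ along that row. Put $y=\hp(x)$ and $\xi=\zeta^bx$. If $b\ne0$, then $L$ has two equal rows, so $L=0$ and $\partial_y\Theta=0$. If $b=0$, then $L=\Delta(x)$ and $y-\hp(\xi)=0$, so $\partial_y\Theta=\Delta(x)^2\hU(x)^{-1}$. Multiplying on the right by $\xi^k\hU(x)$ and summing over $0\le b<n$, we get
\[
x^k\Delta(x)^2I=n\sum_{H\in\cH}\ \sum_{m:\,n\mid k+m}\Theta_{H,m}\,x^{k+m}\,\partial_yH(x,\hp(x))\,\hU(x).
\]
Write $\Delta^2=\sum h_mx^m$ and apply $\Lambda_e$. By \eqref{e:lin},
\begin{equation}\label{e:id2}
\sum_{m\ge0}h_m\lambda_{k+m}=n\sum_{H\in\cH}\ \sum_{m:\,n\mid k+m}\Theta_{H,m}\,R'_{x^{k+m}H}(Y^*)e .
\end{equation}

The coefficients $V_m$, $h_m$, $\Theta_{H,m}$ are bounded by $2^{K^{O(1)}}5^{-m}$. For $1\le k\le N$, the quantities they multiply in \eqref{e:id1} and \eqref{e:id2} are bounded by $2^{K^{O(1)}}(N+m)^K$. We may therefore discard all terms with $m>W$, and round the remaining coefficients to precision $2W$, with an error $O(2^{-W})$. By \eqref{e:close}, when $k+m<N$ we may also replace $R'_{x^{k+m}H}(Y^*)e$ by $\dot\sigma_{k+m,H}$.

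From now on $V_m$, $h_m$, $\Theta_{H,m}$ denote the rounded coefficients, taken to be zero for $m>W$. We precompute them, together with the values $\hU(\omega^b)$ to precision $2W$. By Remark~\ref{r:aux} and a DFT this costs $\tO(p^2/K)$. The map $B$ is the composite of the following four linear steps.

\textbf{Step 1:} \emph{The two ends.} Use \eqref{e:id1} and the $\dot\tau_k$ to compute $\lambda_k$ for $1\le k\le W$ and for $N-W\le k<N$. These are convolutions of length $O(W)$.

\textbf{Step 2:} \emph{The middle.} Use \eqref{e:id2} to compute $\rho_k=\sum_{m\le W}h_m\lambda_{k+m}$ for $1\le k<N-W$. For $k=nj-i$ with $0\le i<n$, the formula is
\[
\rho_{nj-i}=n\sum_{j'\ge0}\sum_{H\in\cH}\Theta_{H,nj'+i}\,\dot\sigma_{n(j+j'),H}+O(2^{-W}).
\]
Up to reversal of an index, this is the convolution of a sequence of fewer than $N/n$ vectors with a sequence of at most $W+1$ matrices, all of dimension $O(n)$. Cut the sequence of vectors into blocks of length $W$, and treat each block by DFTs of length $2W$. The transforms cost $\tO((N+n^2W)\ell)=\tO(N\ell)$. At each of the $2W$ frequencies, a single matrix is applied to $\lceil N/(nW)\rceil$ vectors, one from each block. By Notation~\ref{n:W}, there are enough vectors for Lemma~\ref{l:batch} to apply, with constant $A$. The cost of this step is thus $\tO(NK^{1/10}\ell)$.

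\textbf{Step 3:} \emph{Division.} Put
\[
\lambda(X)=\sum_{k=1}^{N-1}\lambda_kX^{N-1-k},\qquad h(X)=\sum_{m\le W}h_mX^m .
\]
For $1\le k<N-W$, the coefficient of $X^{N-1-k}$ in $h\lambda$ is $\rho_k$. The other coefficients involve only the $\lambda_k$ found in Step~1. So two more convolutions give all of $h\lambda$.

We divide by $h$ as in erasure decoding. Let $\Pi(X)=\prod_{z\in Z}(X-z)$, with $Z$ as in Proposition~\ref{p:position}. At the points of $Z$ the polynomial $\Pi\lambda$ vanishes. At the other $2N$-th roots of unity it equals $\Pi\cdot(h\lambda)/h$. There $\Pi$ is moderate, and so is $1/h$, because $|h-\Delta^2|\le2^{-W}$ on the unit circle. Since $\deg(\Pi\lambda)<2N$, an inverse DFT gives $\Pi\lambda$.

Now evaluate $\Pi\lambda$ at the roots of $X^{2N}=-1$. These lie at distance at least $1/N$ from $Z$, so $|1/\Pi|\le N^{\#Z}$ is moderate there. Divide by $\Pi$ and interpolate to obtain $\lambda$.

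\textbf{Step 4:} \emph{Fourier inversion.} For $0<k<N$ we have $P(k)\ge1/(NK)$. Also $c_0=e_0$, because $\hU(1)=I$. Hence \eqref{e:lambda} gives
\[
c_b=e_0+\sum_{k=1}^{N-1}\frac{\lambda_k}{P(k)}\,(\omega^{-bk}-1),\qquad e_b=\hU(\omega^b)\,c_b .
\]

Each of the four steps is a linear map of moderate norm. The bounds do not depend on $W$, since the Taylor coefficients involved decay geometrically. Thus $B$ has moderate norm. The errors $O(2^{-W})$ are magnified only by a moderate factor, so $|B\cS'(Y^*)e-e|\le2^{-W/2}$. For the same reason, a working precision $O(\ell)$ suffices to apply $B$ to precision $\ell\ge W/2$. Steps 1, 3 and 4 then cost $\tO(N\ell)$. This includes computing $\Pi$ by a product tree, and the rational numbers $P(k)$, which have $O(K\log p)$ bits.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
We run the precomputations of Proposition~\ref{p:noether}, Lemma~\ref{l:wronski}, Proposition~\ref{p:position}, equation \eqref{e:div} and Proposition~\ref{p:inverse}. Since $K\ge p^\eta$, they cost $\tO(p^{2-\eta})$.

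Apply Lemma~\ref{l:newton} to $F=B\circ\cS$, with $u=W/2$ and $S=rNK^{1/5}$. As $|Y^*|\le1/4$, the polydisc $|Y-Y^*|\le1/2$ lies in $|Y|\le1$. Hypotheses (1) and (2) follow from \eqref{e:Sbounds} and Proposition~\ref{p:inverse}. Hypothesis (3) follows from Lemma~\ref{l:eval} and Proposition~\ref{p:inverse}. The starting value, $Y^*$ to precision $5W$, is supplied by Lemma~\ref{l:taylor} and a DFT at cost $\tO(NW)$. We obtain $Y^*$ to precision $p$ at cost
\[
\tO(NK^{1/5}p)=\tO(p^2K^{-4/5}).
\]

In particular we know $Y^*_{N/2}=\hp(-1)=\varphi(2a)$. Since $|2-2a|\le2^{2-K}$, we reach time $2$ with error $O(2^{-p})$ by summing $O(p/K)$ terms of the Taylor series at $2a$. By Lemma~\ref{l:taylor} this costs $\tO(p^2/K)$. Replacing $p$ by $p+O(1)$ removes the constant in the error. The total cost is $\tO(p^{2-4\eta/5})=O(p^{2-\delta})$. \qed

\section{Applications}

\subsection{Differentially algebraic functions}
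Let $\psi$ be holomorphic near a segment $[0,T]$ and satisfy a polynomial equation $\Phi(t,\psi,\psi',\dots,\psi^{(k)})=0$. We call the segment \emph{nonsingular} if the separant $\Sigma=\partial\Phi/\partial\psi^{(k)}$, evaluated along $\psi$, has no zero on it.

\begin{corollary}\label{c:da}
If $[0,T]$ is nonsingular, then $\psi(T)$ can be computed to precision $p$ from $O(p)$-bit approximations of $\Phi$, $T$ and $\psi(0),\dots,\psi^{(k)}(0)$ at cost $O(p^{2-\delta})$. Here $\delta>0$ depends only on $k$ and $\deg\Phi$.
\end{corollary}

\begin{proof}
Put $v=1/\Sigma$. Differentiating the equation gives
\[
\psi^{(k+1)}=-v\Big(\frac{\partial\Phi}{\partial t}+\sum_{i<k}\frac{\partial\Phi}{\partial\psi^{(i)}}\psi^{(i+1)}\Big),\qquad v'=-v^2\,\frac{d\Sigma}{dt}.
\]
After substituting the first formula into the second, we have a polynomial system for $(t,\psi,\dots,\psi^{(k)},v)$. Its solution is bounded on $[0,T]$, so Corollary~\ref{c:global} applies.
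\end{proof}

\subsection{Dynamical systems}

\begin{corollary}\label{c:nbody}
For each $n$ there is $\delta>0$ such that a solution of the Newtonian $n$-body problem without collisions on a fixed interval $[0,T]$ can be computed at time $T$, to precision $p$, at cost $O(p^{2-\delta})$.
\end{corollary}

\begin{proof}
To the positions $x_i$ and velocities $v_i$, add the variables $u_{ij}=1/|x_i-x_j|_2$. They remain bounded, and
\[
x_i'=v_i,\qquad v_i'=\sum_{j\ne i}m_ju_{ij}^3(x_j-x_i),\qquad u_{ij}'=-u_{ij}^3\,(x_i-x_j)\cdot(v_i-v_j).
\]
The initial values of the $u_{ij}$ cost $\tO(p)$. Now apply Corollary~\ref{c:global}.
\end{proof}

High precision is also needed to follow a chaotic orbit for a long time. Each unit of time may lose a fixed number of bits, so the Taylor series method gives the bound $T^{3+o(1)}$ for reaching time $T$. Taking $p$ constant in Theorem~\ref{t:intro} improves this exponent.

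\begin{corollary}
Fix a polynomial vector field with rational coefficients, such as the Lorenz system, and a rational initial point whose forward orbit is bounded. There is $\delta>0$ such that the position at time $T\ge1$ can be computed to any fixed accuracy in $O(T^{3-\delta})$ bit operations. \qed
\end{corollary}

\end{document}
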